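# Curved vortex surfaces in four-dimensional superfluids: Many-vortex ground states under double rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rapidly rotating superfluid in two or three dimensions fills with a lattice of point vortices or straight vortex lines. In four dimensions (4D) vortex cores are surfaces, and McCanna and Price have shown, variationally and numerically, that a pair of them can skew and curve under unequal-frequency double rotation. In this paper, we determine the structure of the bulk ground state for arbitrarily many vortices and any frequency ratio, without assuming an ansatz. For the 4D Gross-Pitaevskii energy on a periodic cell with $N_1,N_2\ge2$ flux quanta, we prove that, as the healing length tends to zero, the vortices form one smooth, connected and curved surface of genus $N_1N_2+1$. We also minimise the energy over periodic arrays of flat planes. Skewing the planes never helps in the bulk, whereas curving them lowers the energy by an amount proportional to the volume.

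## I. INTRODUCTION

A superfluid responds to rotation by forming quantized vortices [1]. When there are many of them, their long-range repulsion orders them into a lattice, which consists of points in two dimensions (2D) and of parallel lines in three dimensions (3D) [2]. In both cases each vortex remains a separate object, and the vortices can be counted.

The situation in four dimensions is less clear. A generic 4D rotation has two frequencies, and vortex cores are surfaces which can cross at isolated points. McCanna and Price first studied two orthogonal vortex planes in the 4D Gross-Pitaevskii equation (GPE) [3]. In Ref. [4], they showed that unequal frequencies favour a skewed pair of rigid planes in a hyperspherical container, and they observed numerically that the cores curve to avoid the crossing. Later work treated equal frequencies [5] and real-time reconnections [6]. Ref. [4] left open what happens when there are many vortices, and whether a vortex number can then be defined at all.

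The closest rigorous result is due to Liu and Zhao [7]. They proved that, without rotation, a nonconstant energy minimiser in all of $\mathbb R^4$ with the natural energy growth is a single flat vortex. One step of their proof is that smoothing an intersection of planes lowers the energy. In the abelian Higgs model at critical coupling, by contrast, smooth and singular holomorphic vortex surfaces are degenerate [8,9].

In this paper, we shall solve the many-vortex problem in two respects. Firstly, we shall prove that the ground state on a periodic cell, in the limit of thin cores, contains a single smooth curved surface, whose genus is fixed by the two frequencies. This holds for the full Gross-Pitaevskii energy, with all competing states allowed. Secondly, we shall prove that curved surfaces improve on every periodic array of flat planes by a finite energy per particle, so that the effect survives in arbitrarily large systems.

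We use periodic boundary conditions, as is standard for bulk vortex lattices [2], in place of the hard wall of Ref. [4]. Our results therefore concern frequencies well above the critical frequency of a finite container. All of our arguments are analytical.

We shall begin in Section II by reviewing 2D vortex lattices and stating the known results that we use. In Section III, we shall derive the energy of a general periodic vortex surface. In Section IV, we shall calculate how this energy changes under a deformation, and deduce the structure of the ground state. Section V compares flat and curved arrays, and Section VI gives our conclusions. Two longer derivations are placed in the appendices.

## II. REVIEW OF VORTEX LATTICES

In this section, we shall fix our notation in 2D and collect three theorems about thin vortex cores. Throughout, $\hbar=m=1$, the background density is one, and $c,C$ denote positive constants which may change from line to line.

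### A. Energy of a 2D Vortex Lattice

We consider the energy

$$
E_\xi[\psi]=\int\left[\frac12|D\psi|^2+\frac{(1-|\psi|^2)^2}{2\xi^2}\right],\qquad D=\nabla-i\mathbf A, \tag{1}
$$

where $\xi$ is the healing length and, in 2D, $\mathbf A=\Omega_1(-y,x)$. Up to a constant, this is the rotating-frame Gross-Pitaevskii energy at fixed chemical potential, with the centrifugal potential cancelled by a harmonic trap. Writing $\zeta=x+iy$, we impose

$$
\psi(\zeta+\tau)=e^{i\Omega_1\operatorname{Im}(\tau^*\zeta)}\psi(\zeta) \tag{2}
$$

for the two periods $\tau$ that generate a torus $T_1$. Consistency requires its area to be $|T_1|=\pi N_1/\Omega_1$, where $N_1$ is the integer number of flux quanta.

For vortices at $a_1,\dots,a_{N_1}$, the periodic stream function $u$ obeys

$$
\nabla^2u=2\pi\sum_i\delta_{a_i}-2\Omega_1 . \tag{3}
$$

After the divergent core contribution is removed, the kinetic energy is

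$$
W_{\rm 2D}=\Omega_1\int_{T_1}u-\pi\sum_iu_i,\qquad u_i=\lim_{\zeta\to a_i}\left(u-\ln|\zeta-a_i|\right). \tag{4}
$$

We set $W_{\rm 2D}=+\infty$ if two vortices coincide. Rescaling lengths by $\Omega_1^{-1/2}$ gives

$$
W_{\rm 2D}/|T_1|=\Omega_1\left(b-\tfrac12\ln\Omega_1\right), \tag{5}
$$

where $b$ depends only on the shape of the pattern. We denote by $b_*$ the infimum of $b$ over all periodic patterns, which is finite [10]. We shall not need to know which pattern is optimal.

### B. The Limit of Thin Cores

The vorticity is the 2-form $\nu=d\mathbf j+d\mathbf A$, where $\mathbf j=\operatorname{Im}(\psi^*D\psi)$. Its convergence always refers to the flat norm of geometric measure theory [11]. In 2D this means convergence against Lipschitz test functions, uniformly on bounded sets of them. For $\mathbf A=0$ and $\xi\to0$, the following are known.

**(i) Core energy** [12,13]. There is a constant $\gamma$, and radial profiles $f_M(\rho)$ equal to one for $\rho\ge M$, such that $f_M(r/\xi)e^{i\theta}$ has energy $\pi\ln M+\gamma+o(1)$ in the disc $r<M\xi$, as $M\to\infty$. In the notation of Ref. [4], $\gamma\approx\pi\ln2.07$.

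**(ii) Compactness** [14,15]. Suppose that $E_\xi\le C\ln(1/\xi)$ in a bounded Lipschitz domain in 2D or 4D. Along a subsequence, $\nu$ converges to $2\pi\Sigma$, where $\Sigma$ is an integral current of codimension two with no boundary inside the domain. The mass of $\Sigma$ (the number of points, or the area, counted with absolute multiplicity) is at most $\liminf E_\xi/[\pi\ln(1/\xi)]$.

**(iii) Local lower bound** [16]. Suppose that $\nu\to2\pi d\,\delta_0$ in a disc of radius $r$ centred at the origin, with $d\ge1$. Then $\liminf[E_\xi-\pi d\ln(r/\xi)]$ is at least $\gamma$ if $d=1$. In general it is bounded below by a constant independent of $r$.

## III. PERIODIC VORTEX SURFACES IN 4D SUPERFLUIDS

We shall now turn to double rotation, and reduce the minimisation of Eq. (1) to a problem about surfaces.

### A. Structure of Holomorphic Vortex Surfaces

Let $\zeta_1=x+iy$ and $\zeta_2=z+iw$, and take

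$$
\mathbf A=(-\Omega_1y,\ \Omega_1x,\ -\Omega_2w,\ \Omega_2z),\qquad \Omega_1\ge\Omega_2>0 .
$$

We write $\Omega_+=\Omega_1+\Omega_2$. The cell is a product $T=T_1\times T_2$ of two tori of any shape, with $|T_j|=\pi N_j/\Omega_j$ and with Eq. (2) imposed in each plane.

Let $\mathcal H$ be the space of functions

$$
s=f(\zeta_1,\zeta_2)\,e^{-(\Omega_1|\zeta_1|^2+\Omega_2|\zeta_2|^2)/2},\qquad f\ \text{entire}, \tag{6}
$$

which obey these boundary conditions. It is spanned by products of theta functions and has dimension $N_1N_2$. If $N_1,N_2\ge2$, there is no point at which all its members vanish [17].

By a *holomorphic surface* $\Sigma$ we mean a translate of the zero set of a nonzero $s\in\mathcal H$, counted with multiplicity. No lowest-Landau-level approximation is being made, since $s$ will only fix the phase of $\psi$.

The function $u=\ln|s|$ is periodic. The Cauchy-Riemann and Poincaré-Lelong equations give

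$$
\big|D(s/|s|)\big|=|\nabla u|,\qquad \nabla^2u=2\pi\delta_\Sigma-2\Omega_+ . \tag{7}
$$

Integrating the second equation shows that all holomorphic surfaces have the same area,

$$
\mathcal A=\Omega_+|T|/\pi=N_1|T_2|+N_2|T_1| . \tag{8}
$$

Orthogonal planes, holomorphic skew planes and curved holomorphic surfaces are therefore degenerate at order $\ln(1/\xi)$. The choice between them is made at the next order.

### B. Hydrodynamic Energy

On $\Sigma$, let $\partial_js$ denote $\partial f/\partial\zeta_j$ times the Gaussian in Eq. (6), and let $|\partial s|^2=|\partial_1s|^2+|\partial_2s|^2$. At a small distance $d$ from a smooth $\Sigma$, we have $u=\ln d+\ln|\partial s|+O(d)$ and $\partial_du=1/d+O(1)$. Green's identity and Eq. (7) then give, as $\rho\to0$,

$$
\frac12\int_{d>\rho}|\nabla u|^2\,d^4r=\pi\mathcal A\ln\frac1\rho+W(\Sigma)+o(1), \tag{9}
$$

where

$$
W(\Sigma)=\Omega_+\int_T\ln|s|\,d^4r-\pi\int_\Sigma\ln|\partial s|\,dS . \tag{10}
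$$

We use Eq. (10) also for singular surfaces, and set $W=+\infty$ if a component is repeated. By Eq. (8), $W$ is independent of the normalisation of $s$. It is also invariant under translations.

It will be useful to express $W$ through 2D slices. We define

$$
\lambda_j=\frac{|\partial_js|^2}{|\partial s|^2},\qquad H=-\lambda_1\ln\lambda_1-\lambda_2\ln\lambda_2\ge0 .
$$

The tangent to $\Sigma$ is proportional to $(\partial_2s,-\partial_1s)$, so $\lambda_1$ is the Jacobian of the projection of $\Sigma$ onto $T_2$. Summing over the $N_1$ vortices in a slice of fixed $\zeta_2$, and then integrating over $\zeta_2$, is therefore the same as integrating against $\lambda_1dS$. In particular,

$$
\int_\Sigma\lambda_j\,dS=\mathcal A\,\Omega_j/\Omega_+ . \tag{11}
$$

Let $W^{(1)}(\zeta_2)$ be the energy (4) of this slice, and define $W^{(2)}(\zeta_1)$ similarly. In the slices, $u_i=\ln|\partial_js|=\ln|\partial s|+\frac12\ln\lambda_j$. Adding the two families gives

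$$
W=\int_{T_2}W^{(1)}+\int_{T_1}W^{(2)}-\frac\pi2\int_\Sigma H\,dS . \tag{12}
$$

The last term rewards those parts of the core which are inclined to both rotation planes.

### C. Relation to the Gross-Pitaevskii Energy

We define the excess energy

$$
\mathcal E_\xi[\psi]=E_\xi[\psi]-\mathcal A\left[\pi\ln(1/\xi)+\gamma\right].
$$

For a smooth $\Sigma$, consider the trial state $\psi=f_M(d/\xi)\,s/|s|$. Outside the tube $d<M\xi$, its energy is given by Eq. (9). Inside, $|\nabla u|=1/d+O(1)$ and the volume element is that of a straight tube up to a factor $1+O(d)$. The energy there thus tends to $\mathcal A$ times the 2D energy in (i). Letting $\xi\to0$ and then $M\to\infty$, we find

$$
\limsup_{\xi\to0}\ \min_\psi\mathcal E_\xi[\psi]\le W(\Sigma)\qquad\text{for every smooth }\Sigma. \tag{13}
$$

In Appendix A we prove the converse, for arbitrary smooth order parameters. If $\mathcal E_\xi[\psi_\xi]$ is bounded above, then along a subsequence $\nu\to2\pi\Sigma$ with $\Sigma$ holomorphic, and

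$$
\liminf_{\xi\to0}\mathcal E_\xi[\psi_\xi]\ge W(\Sigma). \tag{14}
$$

This surface could in principle contain intersections or other singular points. We shall now exclude them for the ground state.

## IV. CURVED GROUND STATES

In this section we assume that $N_1,N_2\ge2$. We shall first calculate the effect of a deformation, then apply it to a singular surface, and finally identify the structure of the minimum.

### A. Energy of a Deformed Surface

Take $s_0,s_1\in\mathcal H$ whose zero sets have no common component, and let $\Sigma_t$ be the zero set of $s_t=s_0-ts_1$, for complex $t$. Away from the zeros of $s_1$, this is the level set $h=t$ of the meromorphic function $h=s_0/s_1$. Its normal displacement per unit change of $t$ is

$$
v=\frac1{|\partial h|}=\frac{|s_1|}{|\partial s_t|}.
$$

We shall calculate the Laplacian $\nabla_t^2W$ on a disc of values of $t$ for which $\Sigma_t$ is smooth.

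For the first term of Eq. (10), we write $\ln|s_t|=\ln|s_1|+\ln|h-t|$. The coarea formula reads $d^4r=v^2\,dS\,d^2t$, and so

$$
\nabla_t^2\int_T\ln|s_t|\,d^4r=2\pi\int_{\Sigma_t}v^2\,dS . \tag{15}
$$

For the second term, let $\Phi(t)=\int_{\Sigma_t}U\,dS$ with $U=\ln|\partial s_t|$. The pairs $(\mathbf r,t)$ with $\mathbf r\in\Sigma_t$ form a smooth complex surface $X$, on which $U$ is smooth. On each $\Sigma_t$, the area element is the closed form $\omega=dx\wedge dy+dz\wedge dw$. With $dd^c=2i\partial\bar\partial$, Stokes' theorem gives, for any test function $\varphi(t)$,

$$
\int\Phi\,\nabla_t^2\varphi\,d^2t=\int_XU\,dd^c\varphi\wedge\omega=\int_X\varphi\,dd^cU\wedge\omega .
$$

Outside the null set $s_1=0$, the relation $t=h(\mathbf r)$ identifies $X$ with an open subset of $T$. There $U=\ln|s_1|+\ln|\partial h|$ and $dd^cU\wedge\omega=\nabla^2U\,d^4r$. Hence

$$
\nabla_t^2\Phi=\int_{\Sigma_t}v^2\left(\nabla^2\ln|\partial h|-2\Omega_+\right)dS . \tag{16}
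$$

To interpret the integrand, we choose unitary coordinates at a point so that $h_1=0$, where subscripts on $h$ denote complex derivatives. Direct differentiation gives

$$
\nabla^2\ln|\partial h|=2\frac{|h_{11}|^2+|h_{12}|^2}{|h_2|^2},\qquad
|\nabla_\Sigma\ln v|=\frac{|h_{12}|}{|h_2|},\qquad
\nabla_\Sigma^2\ln v=-2\frac{|h_{11}|^2}{|h_2|^2}.
$$

The last expression is the Gauss curvature $K$ of $\Sigma_t$, since the surface is locally a holomorphic graph with second derivative $-h_{11}/h_2$. It follows that

$$
v^2\nabla^2\ln|\partial h|=-Kv^2+2|\nabla_\Sigma v|^2,\qquad
\nabla_\Sigma^2v^2=2Kv^2+4|\nabla_\Sigma v|^2 .
$$

As $v^2$ is smooth on the closed surface $\Sigma_t$, the second identity gives $\int Kv^2=-2\int|\nabla_\Sigma v|^2$. Combining this with Eqs. (15) and (16), we obtain the exact formula

$$
\nabla_t^2W=4\pi\int_{\Sigma_t}\left(\Omega_+v^2-|\nabla_\Sigma v|^2\right)dS
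=2\pi\int_{\Sigma_t}(2\Omega_++K)\,v^2\,dS . \tag{17}
$$

Rotation therefore supplies a restoring force, while a displacement concentrated on a sharply curved region lowers the energy.

### B. Removing the Intersections

Suppose now that $\Sigma_0$ is singular but has no repeated component, so that it has finitely many singular points. These may be crossings of any number of sheets at any angles, tangencies or cusps. We choose $s_1$ to be nonzero at all of them, and not to vanish on any whole component. This is possible because the members of $\mathcal H$ have no common zero.

Each singular point $\mathbf r_0$ is then an isolated critical point of $h$. Consequently $\Sigma_t$ is smooth for small $t\ne0$, and near $\mathbf r_0$ the Łojasiewicz inequality gives

$$
c|\mathbf r-\mathbf r_0|^k\le|\partial h|\le C|\mathbf r-\mathbf r_0| \tag{18}
$$

for some $k$.

Firstly, $W(\Sigma_t)$ is finite and continuous at $t=0$. Holomorphic surfaces are minimal, so the monotonicity formula [11] and Eq. (8) bound the area of $\Sigma_t$ within a distance $r$ of $\mathbf r_0$ by $Cr^2$. By Eq. (18), this region contributes $O(r^2|\ln r|)$ to $\Phi(t)$, uniformly in $t$. Away from the singular points the surfaces converge smoothly. The first term of Eq. (10) is continuous because $\ln|s_t|\to\ln|s_0|$ in $L^1$.

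Secondly, we have

$$
\int_{\Sigma_t}v^2\,dS\to\infty\qquad\text{as }t\to0 . \tag{19}
$$

This follows from Fatou's lemma and the upper bound in Eq. (18), because $|\mathbf r-\mathbf r_0|^{-2}$ is not integrable on $\Sigma_0$.

Thirdly, this divergence forces $v$ to have large gradients. Let $\phi$ be supported on $\Sigma_t$ within a distance $r$ of $\mathbf r_0$. The tangential divergence of $\mathbf r-\mathbf r_0$ is two, and the divergence theorem on a minimal surface gives

$$
2\int\phi^2=-2\int\phi\,\nabla_\Sigma\phi\cdot(\mathbf r-\mathbf r_0)\le2r\,\|\phi\|\,\|\nabla_\Sigma\phi\| .
$$

Thus $\|\phi\|\le r\|\nabla_\Sigma\phi\|$ in the $L^2$ norm. We fix a small $r$ with $4\Omega_+r^2\le1$. We then take $\phi$ to be $v$ times a cutoff which equals one within $r/2$ of the singular point. Outside these smaller balls, $v$ is bounded uniformly in $t$. Summing over the singular points, we find

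$$
\int_{\Sigma_t}v^2\le2r^2\int_{\Sigma_t}|\nabla_\Sigma v|^2+C ,
$$

with $C$ independent of $t$. Equations (17) and (19) now give

$$
\nabla_t^2W\le C-4\pi\Omega_+\int_{\Sigma_t}v^2\,dS\ \longrightarrow\ -\infty .
$$

The average of $W$ over the circle $|t|=\epsilon$ is therefore a strictly concave function of $\ln\epsilon$, for small $\epsilon$. It has the finite limit $W(\Sigma_0)$ as $\ln\epsilon\to-\infty$, and so it must be strictly decreasing. Hence

$$
W(\Sigma_t)<W(\Sigma_0)\quad\text{for some smooth }\Sigma_t\text{ with }|t|\text{ arbitrarily small}. \tag{20}
$$

No singular surface is even a local minimum of $W$.

### C. Finding the Minimum

We can now state our main result.

**Result 1.** *Let $\Omega_1\ge\Omega_2>0$ and $N_1,N_2\ge2$, and let $\psi_\xi$ minimise Eq. (1) on $T$. Then $W$ attains its minimum, and as $\xi\to0$,*

$$
E_\xi[\psi_\xi]=\mathcal A\left[\pi\ln\frac1\xi+\gamma\right]+\min W+o(1). \tag{21}
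$$

*Every sequence $\xi\to0$ has a subsequence along which the vorticity converges to $2\pi\Sigma$, where $\Sigma$ minimises $W$. Every such minimiser is smooth, singly quantized and connected, and its periodic extension to $\mathbb R^4$ is also connected. Its Gauss curvature is strictly negative except at finitely many points per cell, and its genus is*

$$
g=1+N_1N_2=1+\left(\frac m{\pi\hbar}\right)^2\Omega_1\Omega_2|T| , \tag{22}
$$

*where we have restored units.*

To prove this, note that ground states exist by the direct method and are smooth by elliptic regularity. Smooth holomorphic surfaces exist by Bertini's theorem [17], so Eq. (13) bounds $\mathcal E_\xi[\psi_\xi]$ from above. By Eqs. (13) and (14), any sequence has a subsequence with a limiting surface $\Sigma$ satisfying

$$
W(\Sigma)\le\liminf\mathcal E_\xi[\psi_\xi]\le\limsup\mathcal E_\xi[\psi_\xi]\le\inf_{\rm smooth}W .
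$$

By Eq. (20), the last infimum equals the infimum over all holomorphic surfaces. Thus $\Sigma$ is a minimiser and Eq. (21) holds. Any minimiser has finite $W$, and hence no repeated component, and Eq. (20) shows that it is smooth.

The topology follows from standard theorems on curves in complex surfaces. Since $\Sigma$ is a smooth ample divisor, the Lefschetz theorem [18] says that it is connected and that $\pi_1(\Sigma)\to\pi_1(T)$ is surjective. The latter statement means that its lift to $\mathbb R^4$ is connected. The adjunction formula [17] on a complex torus gives $2g-2=\Sigma\cdot\Sigma=2N_1N_2$.

Finally, $K\le0$, with equality exactly at the critical points of the holomorphic Gauss map $[\partial_1s:\partial_2s]$. This map is not constant, since $g>1$, and so it has finitely many critical points. This completes the proof.

Physically, the $N_1+N_2$ planes of an orthogonal array have merged into one object. The integer which characterises it is the genus, and $g-1$ equals the second Chern number $(8\pi^2)^{-1}\int d\mathbf A\wedge d\mathbf A$. By the Gauss-Bonnet theorem, the mean value of $K$ is $-4\Omega_1\Omega_2/\Omega_+$.

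The condition $N_1,N_2\ge2$ cannot be dropped. If either number is one, every $s\in\mathcal H$ factorises, and all holomorphic surfaces consist of flat planes.

## V. FLAT AND CURVED ARRAYS UNDER UNEQUAL-FREQUENCY DOUBLE ROTATION

Result 1 holds in every cell, but it does not say whether the advantage of curvature survives as the cell grows. We shall therefore compare two energies per unit volume at fixed frequencies. Let $e_*$ be the infimum of $W/|T|$ over all cells and all holomorphic surfaces. Let $e_{\rm flat}$ be the same infimum restricted to unions of flat planes. By Section III C, arrays which are not holomorphic, or which contain a repeated plane, have divergent excess energy and need not be considered.

### A. Arrays of Flat Planes

We group the planes into parallel families $\alpha$, with unit normals $\mathbf e_\alpha\in\mathbb C^2$. There may be any number of families. The coordinate $\mathbf e_\alpha^\dagger\boldsymbol\zeta$ maps $T$ onto a 2D torus $T_\alpha$, in which the family appears as $N_\alpha$ points. Let $u_\alpha$ be the zero-mean solution of Eq. (3) for these points, with frequency $\Omega_\alpha=\pi N_\alpha/|T_\alpha|$.

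The difference $u-\sum_\alpha u_\alpha$ is periodic with constant Laplacian, and is therefore a constant, which we set to zero. Comparing the mixed derivatives $\partial_j\bar\partial_k$ away from the planes gives

$$
\sum_\alpha\Omega_\alpha\,\mathbf e_\alpha\mathbf e_\alpha^\dagger=\mathsf M\equiv\operatorname{diag}(\Omega_1,\Omega_2). \tag{23}
$$

On the $i$th plane of family $\alpha$, we have $\ln|\partial s|=u_{\alpha,i}+\sum_{\beta\ne\alpha}u_\beta$. This plane covers every other torus $T_\beta$ uniformly, so each $u_\beta$ averages to zero on it. Its area is $|T|/|T_\alpha|$, and Eqs. (5) and (10) give

$$
\frac W{|T|}=\sum_\alpha\Omega_\alpha\left(b_\alpha-\tfrac12\ln\Omega_\alpha\right). \tag{24}
$$

Nonparallel families thus have no hydrodynamic interaction in the bulk, whatever their skewness. This differs from two planes in a hypersphere, which interact as $-\ln\cos\eta$ at skewness $\eta$ [4].

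Minimising Eq. (24) subject to Eq. (23) is the familiar problem of decomposing a density matrix with the least Shannon entropy [19]. Applying $\mathsf M\ge\Omega_\alpha\mathbf e_\alpha\mathbf e_\alpha^\dagger$ to the vector $\mathsf M^{-1}\mathbf e_\alpha$ gives $\Omega_\alpha\mathbf e_\alpha^\dagger\mathsf M^{-1}\mathbf e_\alpha\le1$. By Jensen's inequality,

$$
\ln\Omega_\alpha\le-\ln\left(\mathbf e_\alpha^\dagger\mathsf M^{-1}\mathbf e_\alpha\right)\le\mathbf e_\alpha^\dagger(\ln\mathsf M)\,\mathbf e_\alpha .
$$

Multiplying by $\Omega_\alpha$ and summing, we obtain $\sum_\alpha\Omega_\alpha\ln\Omega_\alpha\le\sum_j\Omega_j\ln\Omega_j$. Since $b_\alpha\ge b_*$ and $\sum_\alpha\Omega_\alpha=\Omega_+$, it follows that

$$
e_{\rm flat}=\sum_{j=1,2}\Omega_j\left(b_*-\tfrac12\ln\Omega_j\right). \tag{25}
$$

This value is approached by two orthogonal families with nearly optimal 2D patterns. For $\Omega_1\ne\Omega_2$, equality in Jensen's inequality requires each $\mathbf e_\alpha$ to be an eigenvector of $\mathsf M$. Every array containing a tilted plane therefore lies strictly above $e_{\rm flat}$.

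### B. Energy Gained by Curving

We shall now open a finite fraction of the intersections of an orthogonal array simultaneously. Let $s_0=\sigma_1(\zeta_1)\sigma_2(\zeta_2)$, where the zeros of $\sigma_j$ minimise $W_{\rm 2D}$ on $T_j$. We assume that $T_j$ has no period shorter than $20\ell_j$, where $\ell_j=\Omega_j^{-1/2}$. Any pattern can be repeated on such a torus, so we may choose the cell to make $W(\Sigma_0)/|T|$ arbitrarily close to $e_{\rm flat}$.

In Appendix B we construct doubly periodic meromorphic functions $q_j(\zeta_j)$, with simple poles at some of the zeros of $\sigma_j$. They have two properties, in which all constants are universal.

**(a)** The fraction of $T_j$ on which $|q_j|>Q$ is at most $C/Q^2$, for all $Q>0$.

**(b)** At $cN_j$ or more of the poles $a$, the expansion $1/q_j=\pm\ell_j^{-1}(\zeta_j-a)[1+O(|\zeta_j-a|/\ell_j)]$ holds in a disc of radius $c\ell_j$.

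We consider $s_t=s_0(1-tq_1q_2)\in\mathcal H$, and denote by $\langle\cdot\rangle$ the average over $|t|=\epsilon$.

In a generic slice of fixed $\zeta_2$, with zeros $a_i(t)$, we write

$$
W^{(1)}=2\Omega_1\int_{T_1}\ln|s_t|-\pi\Gamma(t),\qquad
\Gamma=\sum_i\ln|\partial_1s_t(a_i)|+\frac{\Omega_1}\pi\int_{T_1}\ln|s_t| .
$$

Where the zeros are distinct, the Laplacians in $t$ of the two terms of $\Gamma$ are $\mp2\Omega_1\sum_i|da_i/dt|^2$. The first comes from the Gaussian in Eq. (6), and the second from the 2D form of Eq. (15). Thus $\Gamma$ is harmonic there. At the isolated values of $t$ where zeros collide, it tends to $-\infty$. It is therefore subharmonic, and $\langle\Gamma\rangle\ge\Gamma(0)$.

Jensen's formula gives $\langle\ln|1-tq_1q_2|\rangle=\ln_+(\epsilon|q_1q_2|)$, where $\ln_+=\max(\ln,0)$. We insert both families of slices into Eq. (12). Since $H=0$ on $\Sigma_0$, this gives

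$$
\langle W\rangle-W(\Sigma_0)\le2\Omega_+\int_T\ln_+(\epsilon|q_1q_2|)\,d^4r-\frac\pi2\Big\langle\int_{\Sigma_t}H\,dS\Big\rangle . \tag{26}
$$

To bound the cost, we apply (a) first to $q_1$ and then to $q_2$. For $Q\ge1$, the fraction of $T$ on which $|q_1q_2|>Q$ is at most

$$
\frac C{Q^2|T_2|}\int_{T_2}\min\left(Q^2,|q_2|^2\right)\le\frac{C(1+\ln Q)}{Q^2}.
$$

Integrating against $dQ/Q$ from $1/\epsilon$ to infinity bounds the first term in Eq. (26) by $C\Omega_1|T|\epsilon^2[1+\ln(1/\epsilon)]$.

To bound the gain, we centre coordinates at one of the $cN_1N_2$ intersections supplied by (b). Nearby, $\Sigma_t$ has the equation

$$
\zeta_1\zeta_2\left[1+O\left(\frac{|\zeta_1|}{\ell_1}+\frac{|\zeta_2|}{\ell_2}\right)\right]=\pm t\,\ell_1\ell_2 .
$$

Let $\rho^2=\epsilon\ell_1\ell_2$, and suppose that $\rho\le c\ell_1$ with $c$ small. Over the annulus $\rho\le|\zeta_1|\le2\rho$, the surface is then a graph on which $|\zeta_2|$ is comparable to $\rho$. On this graph,

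$$
\frac{\lambda_1}{\lambda_2}=\frac{|q_1'/q_1|^2}{|q_2'/q_2|^2}
$$

is bounded above and below by universal constants. Each such neck contributes at least $c\rho^2$ to $\int H\,dS$, and the rest of the surface contributes non-negatively.

Using $N_1N_2=\Omega_1\Omega_2|T|/\pi^2$, we arrive at

$$
\frac{\langle W\rangle-W(\Sigma_0)}{|T|}\le C\Omega_1\epsilon^2\left(1+\ln\frac1\epsilon\right)-c\,\epsilon\sqrt{\Omega_1\Omega_2}, \tag{27}
$$

for $\epsilon\le c\sqrt{\Omega_2/\Omega_1}$. We set $Y=1+\ln(\Omega_1/\Omega_2)$ and $\epsilon=\delta\sqrt{\Omega_2/\Omega_1}/Y$, with $0<\delta<1$. Then $1+\ln(1/\epsilon)\le[2+\ln(1/\delta)]Y$, and so the right-hand side of Eq. (27) is at most

$$
\frac{\Omega_2}Y\left\{C\delta^2\left[2+\ln\frac1\delta\right]-c\delta\right\}.
$$

The braces are negative for a small universal $\delta$. Some $\Sigma_t$ has an energy no greater than the average, which gives the required gain.

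In the other direction, the slice terms in Eq. (12) are at least $|T|e_{\rm flat}$ for any surface. By Eq. (11) and the concavity of $H$, the mean of $H$ is at most its value at $\lambda_j=\Omega_j/\Omega_+$. We have therefore proved the following.

**Result 2.** *The least energy density of a periodic array of flat planes is given by Eq. (25). There is a universal constant $c>0$ such that, for all $\Omega_1\ge\Omega_2>0$,*

$$
\frac{c\,\Omega_2}{1+\ln(\Omega_1/\Omega_2)}\ \le\ e_{\rm flat}-e_*\ \le\ \frac12\sum_{j=1,2}\Omega_j\ln\frac{\Omega_+}{\Omega_j}. \tag{28}
$$

By Eqs. (13), (14) and (20), this is also a statement about the Gross-Pitaevskii energy in the limit of thin cores. For comparable frequencies, curvature saves an energy of order $\hbar\Omega_2$ per particle.

## VI. CONCLUSIONS

We shall first summarise our results, and then discuss the questions which they leave open.

### A. Summary

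We have proved that curved vortex surfaces are the bulk ground states of a doubly rotating 4D superfluid with thin cores. This holds for every frequency ratio and every product cell with at least two flux quanta through each rotation plane. The limiting core is a single smooth surface, so the vortices cannot be counted individually. Its genus is instead fixed by the product of the two frequencies [Eq. (22)].

We have also separated the two effects reported in Ref. [4]. Skewing gives no advantage once there are many vortices, since the best flat array is orthogonal [Eq. (25)]. The avoided crossing, on the other hand, occurs at every intersection and lowers the energy extensively [Eq. (28)].

### B. General Outlook

We have not identified which smooth surface minimises $W$. Equation (17) does constrain it, as any minimiser must satisfy $\int|K|v^2\le2\Omega_+\int v^2$ for every deformation $s_1\in\mathcal H$. It would be interesting to use this to bound the neck sizes independently of the cell. The two sides of Eq. (28) have the same order when the frequency ratio is bounded, but differ by a factor of order $\ln^2(\Omega_1/\Omega_2)$ when it is large.

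Our geometric statements concern the limiting vorticity on a periodic cell. At fixed $\xi$, cutting off a periodic state at the wall of a hypersphere of radius $R$ changes its energy density by $O(1/R)$. Strict comparisons between periodic states therefore carry over to a large container in which the centrifugal potential is cancelled. Determining the exact ground state in that geometry, or the zero set of $\psi$ at finite $\xi$, remains open.

## APPENDIX A: LOWER BOUND ON THE GROSS-PITAEVSKII ENERGY

In this appendix we prove Eq. (14). Slicing is a standard source of lower bounds [14], and was used beyond leading order for vortex filaments in Ref. [20]. Here we shall use two families of slices and optimise how the interaction energy is shared between them.

We first note that statement (ii) holds on our tori. In each coordinate chart $\mathbf A$ is bounded, so $|D\psi|^2\ge(1-\eta)|\nabla\psi|^2-C_\eta|\psi|^2$ for any $\eta>0$. Moreover, $\nu$ differs from its value at $\mathbf A=0$ by $d[(1-|\psi|^2)\mathbf A]$. This tends to zero because $1-|\psi|^2\to0$ in $L^2$.

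### 1. A single slice

Let $F_\xi$ be the energy (1) on $T_1$, with its last term multiplied by a continuous function $\chi>0$. Suppose that $\nu\to2\pi\sum_id_i\delta_{a_i}$, with distinct $a_i$, all $d_i\ge1$ and $\sum_id_i=N_1$. We claim that

$$
\liminf\left[F_\xi-\pi N_1\ln\frac1\xi\right]\ge W_{\rm 2D}+\sum_i\left[\gamma+\frac\pi2\ln\chi(a_i)\right], \tag{A1}
$$

where the right-hand side is infinite if some $d_i>1$. We may assume that $F_\xi\le C\ln(1/\xi)$.

Let $B_i$ be the disc of small radius $r$ about $a_i$, and write $\nabla^\perp=(-\partial_y,\partial_x)$. In $B_i$ we choose the gauge $\mathbf A=-\nabla^\perp G_i$, with $G_i=\Omega_1(r^2-|\zeta-a_i|^2)/2$. Integration by parts gives

$$
\int_{B_i}\mathbf A\cdot\operatorname{Im}(\psi^*\nabla\psi)\to2\pi d_iG_i(a_i)=O(r^2).
$$

We drop the positive $\mathbf A^2$ term and replace $\chi$ by its minimum $\chi_i$ on $B_i$. Statement (iii), with healing length $\xi/\sqrt{\chi_i}$, then bounds the energy in $B_i$ from below by

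$$
\pi d_i\ln\left(r\sqrt{\chi_i}/\xi\right)+\gamma-O(r^2)-o(1). \tag{A2}
$$

If $d_i>1$, then $\gamma$ is replaced by another constant independent of $r$.

For the exterior, let $u$ solve Eq. (3) with multiplicities $d_i$, and let $u_i$ be the limit of $u-d_i\ln|\zeta-a_i|$. Define

$$
M_i=\max_{\partial B_i}u=d_i\ln r+u_i+O(r).
$$

Let $\tilde u=\max(u,M_i)$ within $2r$ of $a_i$, and $\tilde u=u$ elsewhere. For small $r$, this function is Lipschitz and is constant on each $B_i$. Pointwise,

$$
\tfrac12|D\psi|^2\ge\mathbf j\cdot\nabla^\perp\tilde u-\tfrac12|\psi|^2|\nabla\tilde u|^2 .
$$

The convergence of the vorticity gives $\int\mathbf j\cdot\nabla^\perp\tilde u\to-\int\tilde u\,\nabla^2u=\int|\nabla\tilde u|^2$. In the limit, the exterior energy is therefore at least

$$
-\frac12\int\tilde u\,\nabla^2u=\Omega_1\int\tilde u-\pi\sum_id_iM_i . \tag{A3}
$$

In the sum of Eqs. (A2) and (A3), the coefficient of $\ln(1/r)$ is $\pi\sum_id_i(d_i-1)$. Letting $r\to0$ proves Eq. (A1).

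We also need the uniform bound

$$
F_\xi\ge\pi N_1\ln(1/\xi)-C \tag{A4}
$$

for all states and all small $\xi$, where $C$ depends only on the torus, $\Omega_1$ and $\min\chi$. It suffices to take $\chi$ constant. If the bound failed, there would be a sequence with $F_\xi-\pi N_1\ln(1/\xi)\to-\infty$. By (ii), a subsequence would converge to vortices with $\sum_i|d_i|\le N_1$. The total vorticity fixes $\sum_id_i=N_1$, so all $d_i$ would be positive, contradicting Eq. (A1).

### 2. The limiting surface is holomorphic

Suppose that $\mathcal E_\xi[\psi_\xi]\le C$ in 4D. By (ii), a subsequence has $\nu\to2\pi\Sigma$, where $\Sigma$ is a closed integral current of mass at most $\mathcal A$. Since $\mathbf j$ is periodic,

$$
\int_\Sigma\omega=\frac1{2\pi}\int_Td\mathbf A\wedge\omega=\mathcal A .
$$

Wirtinger's inequality [11] says that $\int_\Sigma\omega$ is at most the mass. Equality holds only if almost every tangent plane is a positively oriented complex line. By King's theorem [21], a closed integral current with this property is a sum of complex curves with positive integer multiplicities.

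Thus $\Sigma$ is the divisor of a section of a holomorphic line bundle, whose Chern class is that of $d\mathbf A/2\pi$. On a complex torus, any two positive line bundles with the same Chern class are translates of each other [22]. Hence $\Sigma$ is a holomorphic surface in the sense of Section III A.

### 3. Combining the slices

We pass to a subsequence which realises the lower limit of $\mathcal E_\xi$. The integral of the flat norms of parallel slices is bounded by the flat norm of the whole current [11]. Along a further subsequence, the vorticity therefore converges on almost every slice, in both families, to the corresponding slice of $2\pi\Sigma$.

Choose continuous positive functions on $T$ with $\chi_1+\chi_2=1$. We assign to the $j$th family the derivatives in plane $j$ and the fraction $\chi_j$ of the interaction energy. This splits $E_\xi$ exactly into integrals of slice energies. Equation (A4) allows us to use Fatou's lemma, and Eq. (A1) gives

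$$
\liminf\mathcal E_\xi\ge\int_{T_2}W^{(1)}+\int_{T_1}W^{(2)}+\frac\pi2\int_\Sigma\sum_j\lambda_j\ln\chi_j\,dS . \tag{A5}
$$

A repeated component would project onto at least one of the two tori. Almost every slice in one family would then contain a multiple vortex, making the lower bound infinite. This is excluded by our assumption on the energy.

Finally, we let $\chi_1$ take values in $[\eta,1-\eta]$ and converge almost everywhere on $\Sigma$ to the truncation of $\lambda_1$ to this interval. We then let $\eta\to0$. The last term in Eq. (A5) tends to $-\frac\pi2\int H\,dS$, and Eq. (12) gives Eq. (14).

## APPENDIX B: CONSTRUCTION OF THE DEFORMATION

In this appendix we construct the functions used in Section V B. We work on one torus in units where $\ell_j=1$, so that there are $N$ vortices in an area $\pi N$.

Firstly, the vortices of a minimising pattern are at least a unit distance apart. We use an argument due to Lieb, which is reproduced in Ref. [23]. Each vortex $a$ lies at a minimum of the periodic potential $P$ of the others, which satisfies

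$$
-\nabla^2P=2\pi\sum_{a'\ne a}\delta_{a'}-2(N-1)/N .
$$

In the unit disc about another vortex $a'$, let $r=|\zeta-a'|$ and $P_1=-\ln r+(r^2-1)/2$. The function $P_1$ is positive inside the disc and zero on its boundary, while $P-P_1$ is superharmonic. At every interior point, $P$ therefore exceeds its minimum over the boundary, so $a$ cannot lie inside.

Secondly, we pair up nearby vortices. Those with no neighbour within distance 4 are the centres of disjoint discs of radius 2, so there are at most $N/4$ of them. By the separation bound, no vortex has more than 80 such neighbours. A maximal collection of disjoint pairs, each of length at most 4, therefore contains at least $cN$ vortices. We assign $n_a=+1$ and $n_a=-1$ to the two members of each pair.

Let $B_a$ be the disc of radius $1/2$ about $a$. Let $k(\zeta)=1/\zeta-4\zeta^*$ for $|\zeta|<1/2$, and $k=0$ otherwise. We define

$$
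q=\sum_an_a\,k(\zeta-a)+q_0,\qquad \frac{\partial q_0}{\partial\zeta^*}=4\sum_an_a\mathbb 1_{B_a}, \tag{B1}
$$

where the sums run over paired vortices and $q_0$ is periodic with zero mean. The second equation is solvable because $\sum_an_a=0$. Since $\partial k/\partial\zeta^*=\pi\delta_0-4\,\mathbb 1_{B_0}$, the function $q$ is meromorphic, with simple poles of residue $n_a$.

For each pair, $\mathbb 1_{B_a}-\mathbb 1_{B_{a'}}$ is the divergence of the bounded vector field

$$
(a'-a)\int_0^1\mathbb 1_{B_{a+\tau(a'-a)}}\,d\tau .
$$

The supports of these fields have bounded overlap, by the separation bound. Their sum thus has squared $L^2$ norm at most $CN$. The operator taking this sum to $q_0$ is a Fourier multiplier with a universal bound, and so

$$
\int|q_0|^2\le CN . \tag{B2}
$$

Chebyshev's inequality, together with $|k|\le1/|\zeta|$, now bounds the area on which $|q|>Q$ by $CN/Q^2$. This is property (a).

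The discs $B_a$ are disjoint, so Eq. (B2) also shows that $\int_{B_a}|q_0|^2\le C$ for at least half of the paired vortices. For each of these, the function

$$
q-\frac{n_a}{\zeta-a}=q_0-4n_a(\zeta-a)^*
$$

is holomorphic in $B_a$ and has bounded $L^2$ norm. By Cauchy's estimates, it and its derivative are bounded by a universal constant for $|\zeta-a|\le1/4$. This gives property (b), together with the differentiated expansion used for $q_j'/q_j$ in the main text.
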